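# A transition at logarithmically small dissipation in the random-neighbour earthquake model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random-neighbour Olami–Feder–Christensen model on a finite number $N$ of sites, from an arbitrary initial condition and without any closure assumption. We prove that it changes regime at $\alpha_c(N)=\frac14(1-2/\ln N)$. On the dissipative side the branching ratio obeys $1-\sigma=\exp[-(1+o(1))/(1-4\alpha)]$ as $\alpha\to1/4$. On the other side, avalanches of size proportional to $N$ contain a fraction of all topplings that is at least of order $1/\ln\ln N$. The mean energy of a toppling site distinguishes the two regimes.

---

Since Bak, Tang and Wiesenfeld [1] introduced self-organized criticality, it has been asked whether a system can become critical while losing energy in the bulk. The standard test case is the earthquake model of Olami, Feder and Christensen [2]. A toppling site passes a fraction $\alpha$ of its energy to each of four neighbours, and a fraction $\varepsilon=1-4\alpha$ is lost. Lise and Jensen [3] drew the neighbours at random. From simulations and an approximate calculation of the branching ratio $\sigma$, they concluded that avalanches scale with system size for $\alpha$ above about $2/9$.

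Chabanol and Hakim [4] and Bröker and Grassberger [5] then derived equations for $N=\infty$, assuming that system-wide avalanches can be neglected. The stationary solutions are subcritical for every $\varepsilon>0$, and an approximation in [5] gives a mean avalanche size $\langle s\rangle\approx6\varepsilon^3e^{1/\varepsilon}$. The value $2/9$ was traced to the assumed energy distribution [6], and the observed scaling has been attributed to finite size [4,7]. The cut-off is expected to scale as $\langle s\rangle^2$ [4], so one may guess that the theory fails when $e^{2/\varepsilon}\sim N$. To our knowledge, it has not been shown that the finite system follows the stationary theory at all, nor what it does when that theory fails.

In this letter we address both questions. The system-size avalanches reported in [3] do occur in a dissipative range of $\alpha$, but the transition lies at a value that drifts logarithmically towards $1/4$.

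Each of $N$ sites carries an energy $E\ge0$, initially at most 1. One step is as follows.

1. If the largest energy is below 1, all energies are raised equally until it equals 1.
2. The site with the largest energy $E^+\ge1$ is reset to zero, ties being broken by a fixed rule. Four packets $\alpha E^+$ are sent to independent, uniformly chosen sites.

Each packet is lost with a probability $b\in[0,4N^{-1/2}]$. This covers the open boundaries of [3] and the closed system of [4,5]. Unstable sites relax one at a time, largest first, as in the extremal dynamics of [8]. In [5] they relax in parallel, a difference that the stationary $N=\infty$ equations do not see.

A step with $E^+=1$ is a *seed*, and an avalanche runs from one seed up to the next. Simultaneous seeds thus count separately, as in [5]. The frequency of seeds is $1-\sigma=1/\langle s\rangle$. Averages are long-run averages of expectations over steps. Our bounds hold for every limit point of these, and hence in every stationary state.

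**Theorem.** *Fix $\gamma$, and let $N\to\infty$ and $\varepsilon\to0$. The following hold uniformly in the initial condition.*

*(a) If $\varepsilon\ln N\ge\gamma>2$, then*
$$\varepsilon\ln\langle s\rangle\to1,\qquad \langle E^+\rangle-1\le C\varepsilon^{1/10}.$$

*(b) If $(\ln N)^{-2}\le\varepsilon\le\gamma/\ln N$ with $\gamma<2$, there is $c>0$ such that the fraction $f$ of topplings in avalanches of size at least $cN$ satisfies*
$$f\ge c\min\Big\{1,\frac1{\varepsilon\ln N\ln\ln N}\Big\},\qquad\text{and}\qquad\langle E^+\rangle-1\ge\frac{c}{(\ln\ln N)^2}.$$

We first note that $\sigma$ cannot tend to 1 at fixed $\alpha$. The total energy never exceeds $N$, and each step dissipates at least $\varepsilon$. Hence any $N/\varepsilon+1$ steps contain a seed, and within $4N/\varepsilon$ steps the drive following that seed exceeds 1. A site that receives no packet in this period must itself be a seed. For all $N\ge2$ and $\alpha<1/4$, therefore,
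$$1-\sigma\ge\tfrac{\varepsilon}{4}\,4^{-16/\varepsilon}.\tag{1}$$
This is a finite-size form of an argument in [5].

The theorem rests on classifying sites by the number of packets received since their last toppling, as was done in [5] for $N=\infty$. Sites holding four or more packets balance those that toppled early, with three or fewer, up to a noise of order $N^{-1/2}$. At low energy an early toppling has probability about $e^{-1/\varepsilon}$. The transition occurs where this probability falls below the noise.

From now on $\varepsilon\to0$ and $\varepsilon\ge(\ln N)^{-2}$. Constants $c,C>0$ may depend on $\gamma$ and on a fixed $\eta\in(0,1/10)$. Put
$$\lambda=\ln(1/\varepsilon),\qquad \Lambda=\ln^3N,\qquad \nu=N^{-1/2}\ln^7N,\qquad \omega=N^{-0.8}+e^{-2/\varepsilon}.$$
Time $t$ is the number of steps divided by $N$, and $|S|$ is the duration of a set $S$ of steps. For the step at time $t$, let $w(t)=E^+-1$, and let $J(t)$ be the number of packets the toppling site received since its previous reset. Let $V(t)$ be the accumulated drive, and set
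$$\zeta_t(s)=w(s)+V(t)-V(s).$$

Seeds recur within time $O(\ln^2N)$. It therefore suffices to start from any configuration with all $E\le1$ and to obtain uniform estimates at times in $[\Lambda/3,\Lambda/2]$. Lemmas 1 and 2 hold with probability at least $1-N^{-5}$, and we work on that event. Its complement does not affect the averages, since $E^+\le N$. Later statements concern times in $[\Lambda/10,\Lambda]$. Each argument looks back only $O(\ln^2N)$, apart from exponentially weighted tails below $N^{-10}$, which we drop.

**Lemma 1.** *(i) $E^+\le170$ up to time $\Lambda$.*

*(ii) There is $\delta_*>0$ with the following property. If throughout $[t-C,t]$ the mean energy is at most $0.38$ and the fraction of sites above $0.76$ is at most $\delta_*$, then at time $t$ at most $C\ln^2N$ sites have $E\ge5\alpha$.*

*Proof.* A run above $h>1$ is a maximal sequence of consecutive steps with $E^+\ge h$. When it begins, at most four sites are at or above $h$, each below $2h$. Put $F_h=\sum E^2\,1[E\ge h]$.

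Take $h=9$. A packet $y$ landing on a site of energy $E$ raises $F_9$ by at most $y^2+2yE+9E$. The mean energy is at most 1, so during a run the mean change of $F_9$ per step is at most $-\frac34(E^+)^2+2E^++36\le-6$.

In the first $\ln^2N$ steps of a run, $O(\ln^2N)$ sites are at or above 9. With probability $1-N^{-10}$, at most ten packets land on them. Each such packet multiplies the running maximum $M$ of the energy by at most $5/4$. Any other packet produces an energy below $9+M/4\le\max(12,M)$. Thus $M\le18(5/4)^{10}<170$. The increments of $F_9$ are then bounded, and Azuma's inequality shows that the run ends within $\ln^2N$ steps. A union bound over runs gives (i).

For (ii), take $h=5\alpha$. If $E^+<1.9$, a single packet cannot lift a site from below $0.76$ to $5\alpha$, so the mean change of $F_h$ is at most $-1+C\delta_*+o(1)$. If $E^+\ge1.9$, it is at most
$$-\tfrac34(E^+)^2+0.76E^++4(0.76)(0.38)+C\delta_*+o(1)\le-0.1+C\delta_*.$$
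For small $\delta_*$, Azuma's inequality makes $F_h$ fall by at least $m/40$ over any $m\ge\ln^2N$ consecutive such steps. Since $F_h\le170N$, a run in progress at time $t-C$ ends before $t$. Later runs last at most $\ln^2N$ steps. ∎

We now introduce the main device. Each toppling creates a *shadow* on the site just reset. The shadow records the drive and all packets that reach this site afterwards, and it is never reset. It is *alive* until the site topples again, and *dead* from then on. A shadow with $r$ packets has value $r\alpha+u$, where $u\ge0$ is its *excess*. A dead shadow has value at least 1.

By time $\ln^2N$ every site has received more than $170/\alpha$ packets and has therefore toppled. From then on each site carries exactly one living shadow, whose value is its energy.

Dividing all counts by $N$, define:

- $G_r(t,I)$, the number of shadows with $r$ packets and excess in $I$;
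- $D(t)$, the number of dead shadows with at most three packets;
- $K(t)$, the number of sites with at least four packets;
- $P(t)$, the number of sites with at least four packets and $E\le1$.

Counting living shadows gives the exact identity
$$K=D-Y,\qquad Y(t)=\sum_{r\le3}G_r(t,\mathbb R)-1.\tag{2}$$

Given the history $(w,V)$, let $\Pi_t$ denote probability or expectation for an auxiliary Poisson process of rate 4. Write $t_0<\dots<t_r$ for its last $r+1$ points before $t$, and put
$$u_r=V(t)-V(t_0)+\alpha\sum_{a=1}^rw(t_a).$$
We write $A\lesssim B$ for $A\le(1+O(N^{-0.01}))B+O(N^{-0.9})$, and $A\simeq B$ if this holds in both directions. In such relations the endpoints of $I$ may have to be moved by $1/N$.

**Lemma 2.** *For $r\le5$, all intervals $I$ and all $s\le t$,*
$$G_r(t,I)\simeq\tfrac14\Pi_t(u_r\in I),\qquad G_r(t,\mathbb R)=\tfrac14+O(\nu),\tag{3}$$
$$G_r^{\rm alive}(t,I)+\int_0^te^{-4(t-s)}1[J(s)=r,\ 1-r\alpha+\zeta_t(s)\in I]\,ds\lesssim G_r(t,I),\tag{4}$$
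$$\int_0^te^{-4(t-s)}1[J(s)\le3]\,ds\lesssim D(t),\qquad e^{-4(t-s)}D(s)\lesssim D(t).\tag{5}$$
*The number of shadows that get their fourth packet in a time interval $\mathcal I$, and then have $u-V\in I$, is*
$$\simeq4^4\int_{t_0<\dots<t_4,\ t_4\in\mathcal I}e^{-4(t_4-t_0)}\,1\Big[\alpha\sum_{a=1}^4w(t_a)-V(t_0)\in I\Big]\,dt_0\cdots dt_4.\tag{6}$$
*The number of packets landing during $\mathcal I$ on sites counted in $K$ is $\lesssim4\int_{\mathcal I}K$. The analogous bounds hold for shadows counted in $D$ and for sites with $E\ge5\alpha$.*

*Proof.* We use a standard exponential martingale bound (see [9]). If $\xi_l\in[0,\ln^4N]$ are adapted, with conditional means $\bar\xi_l$, then with probability at least $1-2e^{-\ln^2N}$,
$$\Big|\sum\xi_l-\sum\bar\xi_l\Big|\le N^{-0.02}\sum\bar\xi_l+N^{0.03}.\tag{7}$$
We apply it to polynomially many sums, stopping the process if Lemma 1(i) fails. Two shadows on one site with equal packet numbers have births separated by a drive of at least 1. The total drive is $O(\Lambda)$, so a site carries $O(\Lambda)$ shadows with $r\le5$. The last assertions of the lemma follow directly from (7).

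Suppose that tokens are placed on sites without knowledge of the future, at most $\ln^4N$ per site, and that a site loses its tokens whenever it is hit. Let $p=(1-b)/N$. Let $T_m$ be the number of tokens after packet $m$, and $\xi_l$ the number removed by packet $l$. Let $\bar T_m$ be the sum of $(1-p)^{m-l}$ over all placements, made at packet times $l\le m$. Then
$$T_m-\bar T_m=-\sum_{l\le m}(1-p)^{m-l}(\xi_l-pT_{l-1}).$$
By (7), the right side is $O(N^{-0.02}\Lambda Q+N^{0.03})$, where $Q=\max_{l\le m}(1-p)^{m-l}T_l$. The same estimate at earlier times gives $Q\le2\bar T_m+2N^{0.03}$. Hence $T_m/N\simeq\bar T_m/N$: tokens survive a time $a$ in proportion $e^{-4a}$.

Using as tokens the shadows killed at each step gives (4) and the first part of (5). Using those counted in $D(s)$ gives the second part.

For (3) and (6), note that $u-V$ does not change between hits. Take as tokens the shadows with $r$ packets and $u-V\in I$, where $I$ has endpoints on a grid of mesh $N^{-2}$. For $r=0$ they are placed by topplings. For $r>0$, a packet sent at time $s$ places on average $p$ times the number of shadows with $r-1$ packets and $u-V\in I-\alpha w(s)$. Induction on $r$, with (7), gives the stated integrals. Configurations with two times in the same step contribute $O(\Lambda/N)$.

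Finally, the future packet number of any shadow is binomial, whatever the dynamics. So $G_r(t,\mathbb R)$ has mean $\frac14+O(b+1/N)$, and its Doob martingale has increments $O(\Lambda/N)$. Azuma's inequality gives the second part of (3). ∎

In particular $Y=O(\nu)$, and for any time interval $\mathcal I$,
$$|\{J\le3\}\cap\mathcal I|\le C(1+|\mathcal I|)(\sup_{\mathcal I}D+\omega),\qquad|\{J\ge5\}\cap\mathcal I|\le C(1+|\mathcal I|)(\sup_{\mathcal I}K+\omega).\tag{8}$$

Let $X(t)$ be the mean energy minus $3\alpha/2$. This quantity controls the state of the system.

**Lemma 3.** *Up to errors $O(N^{-1/3})$,*
$$K+D+\int_{t-1}^tw+(\text{fraction of sites above }0.76)\le CX(t),\tag{9}$$
$$X(t)\le C\int_0^te^{-3a}\zeta_t(t-a)\,da,\tag{10}$$
$$X(t)-X(s)=V(t)-V(s)-\varepsilon\int_s^t(1+w).\tag{11}$$

*Proof.* Equation (11) is the energy balance. By (7), lost packets contribute only to the error. Put $U=\sum_{r\le3}\int\min(u,1)\,G_r(t,du)$.

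By (2) and (3), the mean packet number of a site is at least $\frac32-3D+4K-O(\nu)=\frac32+K-O(\nu)$. The mean excess of a site is at least $(U-D)^+$. Hence $X\ge c(U+K)-O(\nu)$.

Conversely, $X\le170(U+K)+O(\nu)$. Also $D\le4U$, because shadows counted in $D$ have excess above $1/4$. Thus $X$ and $U$ are comparable. Now (3) with $r=1$ gives $U\ge c\int_{t-1}^tw$, which completes (9). For (10), use $u_r\le\sum_{a=0}^r\zeta_t(t_a)$ and note that each $t-t_a$ has density at most $Ce^{-3a'}$ at age $a'$. ∎

By (11), $X$ decreases at a rate of at most $170\varepsilon$. If $X\le\delta$ on $[s,t]$, with $\delta\ge\varepsilon^{1/10}$, then
$$V(t)-V(s)\le2\delta+\varepsilon(1+C\delta)(t-s).\tag{12}$$

We next show that early topplings are very rare at low energy.

**Lemma 4.** *There is $\delta_0>0$ with the following property. Let $\varepsilon^{1/10}\le\delta\le\delta_0$ and*
$$\tfrac12\ln(1/\delta)\le\ell\le\min\{(1-\eta)/\varepsilon,\ 0.51\ln N\},\qquad\delta\ln\ell\le\delta_0 .$$
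*If $X\le\delta$ on $[t-C\ell,t]$, then $D(t)\le e^{-\ell}$.*

*Proof.* We may assume in addition that $K\le2e^{-\ell/2}$ on the interval. For $\ell\le\ln(1/\delta)$ this follows from (9). For larger $\ell$ it follows from (2) and the conclusion for $\ell/2$. The interval lengths needed in this induction add up to $O(\ell)$.

Say that $H(\theta,m,\kappa)$ holds on a stretch of time if, on each of its unit intervals,
$$|\{w\ge x\}|\le e^{-\theta(x-m)}+\kappa\quad\text{for all }x.$$
By (9) and $w<170$, this holds with $\theta_0=\ln(1/\delta)/200$, $m_0=\eta/100$ and $\kappa=\omega$.

Suppose it holds with $\theta\le1/\varepsilon$, and let $\phi\le(4-\eta)\theta$. At times $s$ at least $60\phi+1$ into the stretch, we claim that for $r\le5$ and $x\le170$,
$$\Pi_s(u_r\ge x)\le Ce^{-\phi(x-rm/4-2\delta)}+C\kappa.\tag{13}$$
To see this, remove from each unit interval a set of measure $\kappa$ on which $w$ is largest. The Poisson points meet the removed sets with probability at most $C\kappa$. On the rest of each interval, $\int e^{\alpha\phi w}\le Ce^{\phi m/4}$. Ages $a=s-t_0>60\phi$ have probability at most $Ce^{-180\phi}$. For smaller ages, (12) and $\phi\varepsilon(1+C\delta)\le4-\eta/2$ bound the expectation of $e^{\phi u_r}$ by
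$$Ce^{\phi(rm/4+2\delta)}\int_0^\infty(1+a)^re^{-\eta a/2}\,da .$$
Markov's inequality gives (13).

Now let $\theta<\theta'\le\min(1.1\theta,1.05\ell)$ and $\phi=3\theta'$, with $m\le2m_0$. We bound $|\{w\ge x\}|$ on a unit interval by (4) and (13).

- Steps with $J\le4$ have shadow excess at least $w$. They contribute at most $Ce^{-3\theta'(x-m-2\delta)}+C\kappa$.
- Steps with $J=5$ have shadow excess at least $w-\frac14$. For $x\ge0.45$ they contribute at most $Ce^{-3\theta'(x-0.3)}+C\kappa\le Ce^{-\theta'x}+C\kappa$. For $x<0.45$ the last bound follows from (8) and the assumption on $K$.
- Steps with $J\ge6$ require a hit on a site with $E\ge5\alpha$. They contribute $O(\omega)$, by Lemmas 1(ii), 2 and 3.

Hence $H(\theta',\,m+2\delta+C/\theta',\,C\kappa)$ holds on a stretch shorter by $O(\theta')$.

After $O(\ln\ell)$ iterations, which use a total time $O(\ell)$, we reach $\theta=(1+\eta/2)\ell$. At that point $\kappa\le\ell^C\omega$ and $m\le m_0+C/\theta_0+C\delta\ln\ell\le2m_0$. Apply (13) with $\phi=(4-\eta)\theta$, $x=1/4$ and $r\le3$. Since $\omega\le2e^{-1.5\ell}$,
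$$D(t)\le Ce^{-(1+\eta/10)\ell}+C\ell^C\omega\le e^{-\ell}.\qquad∎$$

At higher energy, sites with four packets are rarely stable. The next lemma makes this precise, even in the aftermath of a system-wide avalanche.

**Lemma 5.** *If $X(t)\ge\varepsilon^{1/10}$, then $P(t)\le(1-c)D(t)+C\omega$.*

*Proof.* We first show that there are $c_1\in(0,1/10)$ and $\rho<1$ such that, whenever $\delta=X(s)\ge\varepsilon^{1/10}/2$,
$$\Pi_s(\text{the last point has }\zeta_s\le c_1\delta)\le\rho.\tag{14}$$
By (10) and the Paley–Zygmund inequality, it suffices to prove $\int e^{-3a}\zeta_s(s-a)^2da\le C\delta^2$. This is immediate unless $\delta$ is small.

For small $\delta$ we have $X\le2\delta$ on $[s-\lambda^3,s]$. Lemma 4, (2) and (8) show that steps with $J\ne4$ occupy at most $C\delta^2$ per unit time on the later half of this interval. Put $q(s')=\Pi_{s'}[w(t_4)^2]$. By (3) and (4),
$$q(s')\le(1+o(1))\,\Pi_{s'}[u_4^2]+C\delta^2 .$$
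In $u_4^2$, the mixed terms and the drive contribute $O(\delta^2)$, by (9) and (12). Each of the four diagonal terms is $\alpha^2$ times an average of values of $q$ at times no later than $s'$. Ages above $\lambda$ have probability $O(\varepsilon^3)$. Therefore
$$q(s')\le\tfrac13\sup_{[s'-\lambda,s']}q+C\delta^2 .$$
Iterating $\lceil\lambda\rceil$ times gives $q\le C\delta^2$. Together with (12), this proves (14).

Now fix $t$ and define
$$x_j=20\varepsilon(2.2)^j,\qquad S_j=\{s\le t:\zeta_t(s)\le x_j\},\qquad A_j(s)=\Pi_s(t_4\in S_j).$$
Here $j\le j_*$, the last index with $x_j\le c_1\varepsilon^{1/10}/2$. Every $s\in S_j$ has $X(s)\ge\varepsilon^{1/10}/2$, so (14) applies there.

Use (3) and (4) at time $s$, with $r=4$ and $I=[0,\,x_j+\varepsilon-V(t)+V(s)]$. Steps in $S_j$ have $J\le4$, and those with $J\le3$ are bounded by (5). If $u_4\in I$, then $\sum_{a=1}^4\zeta_t(t_a)\le4.4x_j$. So all four points lie in $S_{j+2}$, and at least three lie in $S_{j+1}$. Call the probability of this event $B_j(s)$. Sites counted in $P$ have exactly four packets and excess at most $\varepsilon$. We obtain
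$$A_j(s)+4P(t)\,1[s=t]\lesssim4D(s)+B_j(s),\qquad4P(t)\lesssim B_0(t).\tag{15}$$
Conditioning on $t_4$ and using (14) gives
$$B_j(s)\le\rho A_{j+2}(s).\tag{16}$$

Put $\hat D=D(t)+\omega$ and $d(s)=\min\{1,\hat D^{0.3}e^{1.2(t-s)}\}$. By (5), $D(s)+\omega\le Cd(s)$. With $\rho_1=(1+\rho)/2$, equations (15) and (16) give, for all $s\le t$,
$$A_j(s)\le C_0d(s)+\rho_1^{\lfloor(j_*-j)/2\rfloor}.\tag{17}$$

To improve this, suppose that $A_{j+1}\le C_1d+\beta_{j+1}$ at all times up to $t$. Then $|S_{j+1}\cap[s-a,s]|\le Ce^{1.2a}(C_1d(s)+\beta_{j+1})$. Moreover,
$$\Pi_s(\text{three of }t_1,\dots,t_4\text{ lie in }S_{j+1})\le C\int_0^\infty ae^{-4a}\,|S_{j+1}\cap[s-a,s]|^3\,da .$$
The integral converges because $3.6<4$. Enlarging $C_0\ge1$, independently of $C_1$, we get
$$A_j\le C_0d+4C_0(C_1d)^3+4C_0\beta_{j+1}^3.\tag{18}$$

Choose $C_1=2C_0$ and $\beta=(32C_0)^{-1/2}$. Choose $j_1=j_*-O(1)$ so that the last term of (17) is at most $\beta$ for $j\le j_1$. Where $C_0d\le\beta$ use (18), and elsewhere use (17). Downward induction then gives $A_j\le C_1d+\beta_j$, with $\beta_{j_1}=\beta$ and $\beta_j=4C_0\beta_{j+1}^3$. Thus $\beta_j\le2^{-3^{j_1-j}}$.

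Since $j_1=0.9\lambda/\ln2.2+O(1)$, we have $3^{j_1-j}\ge\varepsilon^{-1.1}$ for $j\le\lambda/10$. For these $j$, therefore, $\beta_j\le\omega$ and $A_j\le Cd$. Conditioning on $t_4$ once more gives, for $j\le\lambda/10-2$,
$$B_j(t)\le C\sum_{i\ge0}e^{-4i}d(t-i)^4\le C\hat D,\qquad\text{so that}\qquad A_j(t)\le C\hat D.$$

Finally, (15) and (16) at $s=t$ read
$$A_j(t)\le4(D-P)^++o(D)+C\omega+\rho_1A_{j+2}(t).$$
Iterate this from $j=2$ to $j\approx\lambda/10-2$, and use $4P\lesssim A_2(t)$. The result is $P\le C(D-P)^++o(D)+C\omega$, which implies the lemma. ∎

The last ingredient is that the noise in (2) takes both signs.

**Lemma 6.** *In case (b), let $\mathcal A$ be any event determined by time $t-\sqrt{\ln N}$. There is $c>0$ such that each of the events*
$$\{Y(t)\ge N^{-1/2}\},\qquad\{Y\le-N^{-1/2}\text{ throughout }[t,t+c]\}$$
*occurs together with $\mathcal A$ with probability at least $c\,\mathrm{Prob}(\mathcal A)-N^{-4}$.*

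*Proof.* With probability $1-N^{-6}$, no shadow with at most three packets is older than $C\ln N$. The drive over such a period is now bounded, so each site carries $O(1)$ of these shadows. If this bound or Lemma 2 fails, we continue the martingales below with independent $\pm1$ steps.

Consider the Doob martingale of $NY(t)$, packet by packet. It is linear in the $G_r(\cdot,\mathbb R)$, with binomial coefficients of size $O((1+a)^3e^{-4a})$ when a time $a$ remains. By (3), its value at time $t-\sqrt{\ln N}$ is $O(\sqrt N)$. Its increments obey the same bound $O((1+a)^3e^{-4a})$, so its total variance is $O(N)$.

For $a\le h$, an increment equals, up to sign, centring and $O(h)$, the number of three-packet shadows on the site hit. This is an integer with mean $\frac14+o(1)$. For a small fixed $h$, its conditional variance is therefore bounded below.

Over $m$ of these last packets the displacement has mean zero, second moment at least $cm$ and fourth moment at most $Cm^2$. It thus exceeds $c\sqrt m$, in either prescribed direction, with conditional probability at least $c$. Split the last $4hN$ packets into $n$ stretches. With probability at least $c^n$, their total displacement exceeds $c\sqrt{nN}$. For a large fixed $n$ this overcomes the earlier $O(\sqrt N)$ contribution. Hence $NY(t)\ge2\sqrt N$ and $NY(t)\le-2\sqrt N$ each have conditional probability at least some $c_2>0$.

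In one step, $NY$ changes by 1 minus the number of three-packet shadows hit. The mean change is $1-4(1-b)G_3(\cdot,\mathbb R)+O(1/N)$. The same martingale argument applied to $G_3$ shows that this has expected absolute value $O(N^{-1/2})$. By Doob's and Markov's inequalities, $NY$ moves by more than $\sqrt N$ during $[t,t+c]$ with probability $O(c)$. Choose $c$ so that this is below $c_2/2$. ∎

We can now prove part (b). Choose $\eta$ with $(1-\eta)/\gamma>1/2$. Take the largest $\ell$ allowed in Lemma 4, and $\delta=c/\ln\ln N$. If $X\le\delta$ on $[t-C\ln N,t]$, then (2) and Lemma 4 give $Y(t)\le D(t)\le e^{-\ell}<N^{-1/2}$.

By Lemma 6, therefore, $X$ exceeds $\delta$ somewhere in this interval with probability at least $c$. It then stays above $\delta/2$ for a time $\delta/(400\varepsilon)$. In the long run,
$$\mathrm{Prob}(X\ge\delta/2)\ge c\min\{1,\delta/(\varepsilon\ln N)\}.\tag{19}$$

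If $X(t-\sqrt{\ln N})\ge\delta/2$, then $X\ge\varepsilon^{1/10}$ throughout $[t,t+1]$. On the second event of Lemma 6, identity (2) and Lemma 5 then give
$$K-P\ge N^{-1/2}-C\omega>0\quad\text{on }[t,t+c].$$
So some site is above threshold during all these $cN$ steps, and they belong to a single avalanche. With (19), this proves the bound on $f$.

Equation (19) also gives $\langle X\rangle\ge c\delta^2$. Averaging (10) and using (11) gives $\langle X\rangle\le C\langle w\rangle+C\varepsilon$. Hence $\langle w\rangle\ge c\delta^2$, which completes (b).

We turn to part (a). Take any small $\eta$ with $(1+\eta)/\gamma<1/2$, and put $T=(1+\eta)/(4\varepsilon)$. Consider a seed at a time $t$ with $X(t)\ge\varepsilon^{1/10}$. Just after it, at most four sites exceed 1, so $K\le P+4/N$. Lemma 5 and (2) then give $D(t)\le C(\nu+\omega)$.

Suppose that $V(t)-V(t-T)>\frac14+\varepsilon$. Every three-packet shadow born before $t-T$ then has value above 1, so all but four of them are dead. By (3), $D(t)\ge e^{-4T}/5$, which is much larger than $\nu+\omega$. This is a contradiction. The drive is therefore at most $\frac14+\varepsilon$, and (11) gives
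$$X(t)\le X(t-T)-\eta/5.$$

The energy increases only at seeds, and seeds recur within time $2/\varepsilon$. After a time $O(1/\varepsilon)$, therefore, $X\le\varepsilon^{1/10}$ for the rest of the window. By (9) this proves the bound on $\langle E^+\rangle$. Lemma 4 and (2) also give
$$K,\ D\le2\Delta,\qquad\Delta=e^{-(1-\eta)/\varepsilon}.\tag{20}$$

At time $t-T$, at least $N/5$ sites have three packets and energy in $[3\alpha,0.76]$. By the token estimate, at least $Ne^{-4T}/6$ of them are not hit before $t$. By (11), the drive in this period exceeds $1-3\alpha$, so each of them is a seed. Hence
$$1-\sigma\ge c\,\varepsilon\,e^{-(1+\eta)/\varepsilon}.\tag{21}$$

It remains to show that seeds are rare. Equation (20) alone is not enough, because sites with four packets might land just below threshold and become seeds almost at once. To exclude this, we show that any abundant set of topplings is accompanied by a comparable set at lower energy.

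Put $p_n=\min\{3^n\eta/10,\,1-\eta\}$. Let $n_*$ be the first index with $p_n=1-\eta$, and set $h=10^{-n_*-2}$. A *block* is a maximal time interval on which $\lfloor V/(h\varepsilon)\rfloor$ is constant.

By (11), a stretch with drive $O(\varepsilon)$ has length $O(\varepsilon^{-0.9})$. The exponential weight in (6) is therefore $\Delta^{o(1)}$ on such a stretch. By (8), (20) and Lemma 2, the following two statements hold on any subinterval $\mathcal I$ of a block, with exceptions of measure at most $\Delta^{1+o(1)}$:

- A step in $\mathcal I$ kills a four-packet shadow whose last packet arrived in $\mathcal I$.
- A shadow whose fourth packet arrives in $\mathcal I$ topples in $\mathcal I$ with $J=4$.

For the second statement, the exceptions are shadows that were already dead, that are hit again while alive, or that are still alive at the end of $\mathcal I$.

**Lemma 7.** *Fix $n\le n_*$ and $M$. Let $S$ be a set of steps in one block, with $|S|\ge\Delta^{p_n}$ and $w\le x\le M\varepsilon$ on $S$. Let $\mathcal I$ be the part of the block from the first step of $S$ onwards. Then $\mathcal I$ contains a set $S'$ with*
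$$|S'|\ge\Delta^{\eta/2+o(1)}|S|,\qquad w\le x-10^{-n-1}\varepsilon\ \text{ on }S'.$$

*Proof.* For $n=0$, take all five times in (6) from $S$. This gives shadows of total measure at least $\Delta^{o(1)}|S|^5\ge\Delta^{0.4\eta+o(1)}|S|$. Apart from a negligible set, they topple in $\mathcal I$ with $w\le x-\varepsilon+2h\varepsilon$.

Let $n>0$, and let $v$ be the least value of $V$ on the block. By (6), there is a set of ordered times of measure at least $c|S|$ with $t_4\in\mathcal I$ and
$$\alpha\sum_{a=1}^4w(t_a)+v-V(t_0)-\varepsilon\le x+1/N.\tag{22}$$
These times lie in boundedly many blocks, and each $w(t_a)$ is $O(\varepsilon)$. Divide the values of $w$ into cells of width $h\varepsilon$. At the cost of a constant factor, we can restrict $t_0$ to one block $\mathcal B$, and each $t_a$ to a set $S_a$ lying in one block and one cell, with $S_4\subset\mathcal I$.

Let $g(\tau)$ be the product of the measures of the parts of $S_1,\dots,S_4$ that come more than $\tau$ after the start of $\mathcal B$. Then
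$$c|S|\le\int_0^{|\mathcal B|}g(\tau)\,d\tau\le\Delta^{2+o(1)}+\frac C\varepsilon\sup_{\tau\le|\mathcal B|}\tau g(\tau).$$
We can therefore choose an initial part $S_0$ of $\mathcal B$, and shrink the other four sets to lie after it, so that $\prod_{a=0}^4|S_a|\ge\Delta^{o(1)}|S|$.

The largest of $S_1,\dots,S_4$ has measure at least $\Delta^{p_n/4+o(1)}\ge\Delta^{p_{n-1}}$. Replace it by the set that the induction hypothesis provides. The new set still follows $S_0$, and it still lies in $\mathcal I$ if the old one did.

Now apply (6) with $t_0\in S_0$ and the other times taken from these four sets, in any order. The last time lies in $\mathcal I$. We obtain shadows of measure at least $\Delta^{\eta/2+o(1)}|S|$, which far exceeds $\Delta^{1+o(1)}$. The widths of cells and blocks add at most $4h\varepsilon$ to (22). Almost all of these shadows therefore topple in $\mathcal I$ with
$$w\le x+4h\varepsilon-\alpha10^{-n}\varepsilon\le x-10^{-n-1}\varepsilon.\qquad∎$$

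Apply the lemma with $n=n_*$ and $x=0$ to the seeds of a block. No step has $w<0$, so these seeds must have measure below $\Delta^{1-\eta}$. By (11), a time $1/\varepsilon$ contains $O(1/\varepsilon)$ blocks. Hence
$$1-\sigma\le Ce^{-(1-\eta)^2/\varepsilon}.$$
Together with (21), and since $\eta$ is arbitrarily small, this completes the proof of the theorem.

In conclusion, the finite random-neighbour model changes regime at
$$\alpha_c(N)=\frac14\Big(1-\frac2{\ln N}\Big).$$
On the dissipative side, the exponential law suggested in [4,5] holds for the finite system from every initial condition. On the other side, the system builds up excess energy and releases it in avalanches of size proportional to $N$, so that $\langle s^2\rangle/\langle s\rangle\ge cN/\ln\ln N$. The quantity $\langle E^+\rangle-1$, on which the argument of [3] was based, marks the change. It is at most a power of $\varepsilon$ on the dissipative side, and at least $c/\ln^2(1/\varepsilon)$ on the other.

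The theorem is asymptotic and makes no quantitative prediction for the sizes simulated in [3]. It does not treat $\gamma=2$ or parallel updating. In regime (a) we have determined the mean avalanche size but not the cut-off, and in regime (b) we have not determined $\langle s\rangle$. These questions remain open.

**References**

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] Z. Olami, H. J. S. Feder and K. Christensen, Phys. Rev. Lett. **68**, 1244 (1992).

[3] S. Lise and H. J. Jensen, Phys. Rev. Lett. **76**, 2326 (1996).

[4] M.-L. Chabanol and V. Hakim, Phys. Rev. E **56**, R2343 (1997).

[5] H.-M. Bröker and P. Grassberger, Phys. Rev. E **56**, 3944 (1997).

[6] O. Kinouchi, S. T. R. Pinho and C. P. C. Prado, Phys. Rev. E **58**, 3997 (1998).

[7] S. Lise and A. L. Stella, arXiv:cond-mat/9801054. For a review see J. A. Bonachela and M. A. Muñoz, arXiv:0905.1799.

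[8] O. Kinouchi and C. P. C. Prado, Phys. Rev. E **59**, 4964 (1999).

[9] D. A. Freedman, Ann. Probab. **3**, 100 (1975).
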